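\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\B}{\mathbf{B}}
\newcommand{\FQ}{\boldsymbol{\mathcal{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hc}{\chi^{\pi}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[A characterisation of Quinn's TQFT]{A characterisation of Quinn's finite total homotopy TQFT, with application to the sign problem for state sums in all dimensions}
\author{Claude}
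\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension $d\ge 2$, the TQFTs that can be defined by a finite state sum with non-negative weights. Up to a rescaling by the Euler characteristic, they are exactly Quinn's finite total homotopy TQFTs, that is, the untwisted finite higher gauge theories.

No algebraic structure on the labels is assumed: the homotopy finite space is reconstructed from the state sum. When the weights do not depend on orientations, no invariance under local moves is assumed either, and it suffices that the value on closed manifolds be independent of the triangulation.

It follows that a state sum invariant involving no cancellation is a homotopy invariant. If its state space on the sphere is one-dimensional, it is the untwisted Dijkgraaf--Witten invariant in dimension three, and a rescaling of Yetter's invariant in dimension four.
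\end{abstract}

\maketitle

\section{Introduction}

A space is \emph{homotopy finite} if it has finitely many components, and each of them has finite homotopy groups, almost all trivial. To such a space, $\B$, Quinn \cite[Lecture 4]{Quinn} attached a TQFT in each dimension. Its value on a closed manifold, $M$, is a weighted count of the homotopy classes of maps from $M$ to $\B$. The untwisted theory of Dijkgraaf and Witten \cite{DW}, and the theories of Yetter \cite{Yetter} and Porter \cite{Porter}, belong to this family. Faria Martins and Porter \cite{FMP} give a full account of Quinn's theory, categorify it, and compute it from triangulations when $\B$ comes from a finite crossed complex. Their formulae count colourings of a triangulation and multiply the result by positive factors.

Other state sums, such as those of Turaev--Viro \cite{TV} and Barrett--Westbury \cite{BW}, generally involve negative or complex weights. We ask here which theories can be obtained \emph{without} cancellation. The labels of a state sum need carry no composition law, and the equations expressing its invariance have solutions whose origin is not visibly homotopical; see, for instance, \cite{KS}. Nevertheless, the answer is that Quinn's construction accounts for all of them.

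In physics this is a form of the \emph{intrinsic sign problem}. Hastings \cite{Hastings} proved that the double semion phase contains no commuting projector Hamiltonian which is free of signs and satisfies a local consistency condition. He conjectured that every such Hamiltonian lies in the phase of a discrete gauge theory. Further obstructions, in spacetime dimension three, were found in \cite{SGR}. What we prove is the state sum analogue of Hastings' conjecture, in all dimensions, with `gauge theory' understood in Quinn's sense.

\subsection{The main result}

Fix $d\ge2$. Manifolds are compact and piecewise linear (PL). An \emph{ordered triangulation} is a PL triangulation by a simplicial complex, with a total order on its vertices. We regard it as a semisimplicial set, that is, a simplicial set without degeneracies.

A \emph{non-negative state sum} consists of a semisimplicial set, $X$, with finite sets of simplices $X_0,\dots,X_d$, together with weights
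\[
w\colon X_k\to[0,\infty)\quad(k<d),\qquad w_+,w_-\colon X_d\to[0,\infty).
\]
For an ordered triangulation, $A$, of an oriented $d$-manifold, and a map $\varphi\colon\partial A\to X$, put
\[
z_A(\varphi)=\sum_{\substack{x\colon A\to X\\ x|_{\partial A}=\varphi}}\ \prod_{\sigma\in A\setminus\partial A}w(x(\sigma)).
\]
On a $d$-simplex we use $w_+$ if its order agrees with the orientation, and $w_-$ otherwise. If $A$ is closed we write $Z(A)$. Tensor networks with non-negative entries are the special case in which $X_k$ is a point for $k<d-1$.

We consider two hypotheses.
\begin{enumerate}
\item[(I)] $z_A=z_{A'}$ whenever $A$ and $A'$ are ordered triangulations of one oriented manifold, with the same ordered boundary.
\item[(II)] $w_+=w_-$, and $Z(A)=Z(A')$ whenever $A$ and $A'$ are ordered triangulations of one closed oriented manifold.
\end{enumerate}
Hypothesis (I) is the usual invariance, which in practice is checked on Pachner moves and changes of order. It yields a TQFT, as recalled in \S\ref{ss:tqft}. Hypothesis (II) concerns only numbers.

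We write $\chi$ for the Euler characteristic, $\hc$ for the homotopy content, and $\B^M$ for the space of maps from $M$ to $\B$. A \emph{scaling} of $\B$ is a choice of a real number $\lambda_i>0$ for each component $\B_i$, with all $\lambda_i=1$ if $d$ is odd. The scaled Quinn TQFT, $\FQ_{\B,\lambda}$, is defined in \S\ref{ss:quinn}.

\begin{Theorem}\label{main}
Suppose that a non-negative state sum satisfies \textup{(I)} or \textup{(II)}. Then there is a homotopy finite space $\B$, with trivial homotopy groups in degrees $\ge d$, and a scaling $\lambda$, such that
\[
Z(M)=\sum_i\lambda_i^{\chi(M)}\,\hc\big(\B_i^M\big)
\]
for every closed connected oriented $d$-manifold $M$. Under \textup{(I)}, the TQFT of the state sum is isomorphic to $\FQ_{\B,\lambda}$.

Conversely, for every homotopy finite space $\B$ and scaling $\lambda$, the TQFT $\FQ_{\B,\lambda}$ comes from a non-negative state sum satisfying both \textup{(I)} and \textup{(II)}.
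\end{Theorem}

The converse is the easy half. It extends to all homotopy finite spaces the counting formulae of \cite{Yetter,FMP07,FMP}, and is close in spirit to \cite{Porter}.

The theorem concerns exactly invariant finite state sums. It does not settle Hastings' conjecture for lattice Hamiltonians, nor does it treat sums that are invariant only in a limit. It is also compatible with the result of Shackleton \cite{Shackleton} that twisted gauge theories are free of signs in a different sense, adapted to quantum Monte Carlo.

\subsection{The homotopy type of a state sum}

In general $\B$ is not the realisation of $X$, since the lower-dimensional simplices may carry information which their labels do not record. In Section \ref{s:under}, we replace $X$ by a universal coloured complex, $U$, in which the links are as highly connected as they are in a manifold. The space $\B$ is a Postnikov section of $U$. Every colouring of a manifold then determines a homotopy class of maps to $\B$, and every homotopy class occurs. This last point rests on a variant of a lemma of Hatcher--Wahl \cite{HW} and Galatius--Randal-Williams \cite{GRW}.

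\subsection{The weights}

In Section \ref{s:weights}, we divide the state sum according to homotopy classes and compute each part. The Perron--Frobenius theorem, applied to cylinders, produces a cutting and pasting relation of the type studied in \cite{KKNO}, and this leaves only the Euler characteristic undetermined.

Section \ref{s:proof} deduces Theorem \ref{main}. Under (II), we need just a sum of squares, an idea familiar from the theory of graph homomorphisms \cite{FLS}. Under (I), we show that positivity forces the weights to be independent of orientations, up to a coboundary. Section \ref{s:calc} gives consequences and explicit formulae in low dimensions.

\section{Review of Quinn's TQFT, and a state sum for it}

\subsection{Homotopy content}\label{ss:quinn}

The \emph{homotopy content} of a homotopy finite space $T$ is
\[
\hc(T)=\sum_{[t]\in\pi_0(T)}\ \prod_{j\ge1}|\pi_j(T,t)|^{(-1)^j}.
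\]
We use two facts from \cite{Quinn}, proved in detail in \cite[Chapter 1]{FMP}. First, $\B^K$ is homotopy finite if $\B$ is homotopy finite and $K$ is a finite CW-complex. Second, a fibration $E\to T$ of homotopy finite spaces has homotopy finite fibres, and
\begin{equation}\label{fib}
\hc(E)=\sum_b\hc(b)\,\hc(E_b).
\end{equation}
Here $b$ runs through the components of $T$, and $E_b$ is the fibre over a point of $b$.

Let $M$ be a $d$-manifold, $b$ a component of $\B^{\partial M}$, and $\beta\in b$. Write $E_M(\beta)$ for the set of components of the space of extensions of $\beta$ over $M$. If $e\in E_M(\beta)$ sends each component $M_j$ of $M$ into $\B_{i(j)}$, put $\lambda(e)=\prod_j\lambda_{i(j)}^{\chi(M_j)}$. Define
\begin{equation}\label{quinn}
\langle M\rangle_b=\hc(b)^{1/2}\sum_{e\in E_M(\beta)}\lambda(e)\,\hc(e).
\end{equation}
The TQFT $\FQ_{\B,\lambda}$ sends a closed $(d-1)$-manifold $Y$ to the vector space with basis $\pi_0(\B^Y)$. It sends a cobordism $M$ to the matrix with entries $\langle M\rangle_b$, where $b$ is viewed as a pair of components, one for each end. For $\lambda=1$, this is Quinn's TQFT in the normalisation $s=1/2$ of \cite{FMP}.

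\subsection{The TQFT of a state sum}\label{ss:tqft}

Assume (I). For a colouring $\varphi$ of a closed $(d-1)$-manifold, let $w(\varphi)$ be the product of the weights of all of its simplices. A cobordism $M$, with triangulated ends, gives the matrix
\[
T_M(\varphi,\psi)=w(\varphi)^{1/2}\,z_M(\varphi,\psi)\,w(\psi)^{1/2}.
\]
Gluing corresponds to multiplication of matrices. The TQFT sends $Y$ to the image of the idempotent $T_{Y\times I}$, and $M$ to the restriction of $T_M$. Cylinders identify the state spaces of different triangulations of $Y$.

\subsection{A state sum for an arbitrary homotopy finite space}

Let $X$ be a minimal Kan complex modelling $\B$; see \cite{May}. We take $\B=|X|$. Give each $k$-simplex of $X$ lying in $\B_i$ the weight
\[
w=\lambda_i^{(-1)^k}\prod_{j\ge1}|\pi_{k+j}(\B_i)|^{(-1)^j},
\]
and put $w_+=w_-=w$ in degree $d$. Now forget the degeneracies, and the simplices above degree $d$.

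\begin{Proposition}\label{exist}
This is a non-negative state sum satisfying \textup{(I)} and \textup{(II)}, whose TQFT is $\FQ_{\B,\lambda}$.
\end{Proposition}

\begin{proof}
Fix a simplicial map $\partial\Delta^k\to X$, and consider the space of its continuous extensions over $\Delta^k$. Each component contains a $k$-simplex of $X$, by the Kan condition, and only one, by minimality. By induction, every $X_k$ is therefore finite. The $j$-th homotopy group of a component is $\pi_{k+j}(\B_i)$, so its homotopy content is the weight of its simplex when $\lambda=1$.

Add the interior simplices of $A$ one at a time, and apply \eqref{fib} at each step. This gives
\[
z_A(\varphi)=\sum_{e\in E_M(|\varphi|)}\lambda(e)\,\hc(e),
\]
which implies (I) and (II). (The boundary does not affect the powers of $\lambda_i$, since each of its components has $\chi=0$ when $d$ is even.) The same argument, on a closed $(d-1)$-manifold $Y$, gives $\sum_{|\varphi|\in b}w(\varphi)=\hc(b)$. The vectors $\hc(b)^{-1/2}\sum_{|\varphi|\in b}w(\varphi)^{1/2}\varphi$ are thus an orthonormal basis of the state space. In these bases, $T_M$ has the entries \eqref{quinn}.
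\end{proof}

\section{The homotopy underpinning of a state sum}\label{s:under}

\subsection{Conventions for complexes}

From now on, a \emph{complex} is a regular cell complex whose closed cells are simplices. Unlike in a simplicial complex, different simplices may have the same vertices. A \emph{map} of complexes takes each closed simplex isomorphically onto a closed simplex. The barycentric subdivision, $\sd K$, of a complex is a simplicial complex.

The \emph{open star}, $\st(\sigma)$, is the set of simplices containing $\sigma$. The \emph{link}, $\Lk_K(\sigma)$, is the complex whose face poset is $\st(\sigma)\setminus\{\sigma\}$. Thus $K$ is obtained from $K\setminus\st(\sigma)$ by attaching the join $\sigma*\Lk_K(\sigma)$ along a map defined on $\partial\sigma*\Lk_K(\sigma)$.

A subcomplex $K\subseteq K'$ is \emph{full} if it contains every simplex of $K'$ whose vertices all lie in $K$. In that case, the pushout $C\cup_fK'$, along any map $f\colon K\to C$, is again a complex.

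A \emph{triangulation} of a manifold $M$ is a finite complex with a PL homeomorphism to $M$. It is \emph{proper} if its boundary is full. We use standard PL topology as in \cite{RS}. A space is $(-1)$-connected if it is non-empty, and lower connectivity conditions are vacuous.

\subsection{Complexes with highly connected links}

\begin{Definition}
A complex is \emph{$n$-CM} (locally weakly Cohen--Macaulay of dimension $n$) if the link of each $k$-simplex is $(n-k-2)$-connected. An inclusion $K\subseteq K'$ of finite complexes is \emph{admissible} if $K$ is full, $K$ is $(d-1)$-CM, and $K'$ is $d$-CM.
\end{Definition}

A triangulated $n$-manifold is $n$-CM, because its links are spheres or balls. Hence $\partial A\subseteq A$ is admissible for every proper triangulation $A$ of a $d$-manifold. In an $n$-CM complex, the link of a $k$-simplex is $(n-k-1)$-CM.

\begin{Lemma}\label{glue}
If $C$ is $d$-CM, $K\subseteq K'$ is admissible, and $f\colon K\to C$ is a map, then $C\cup_fK'$ is $d$-CM.
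\end{Lemma}

\begin{proof}
A simplex outside $C$ has the same link as in $K'$. Let $\sigma$ be a $k$-simplex of $C$, and put $m=d-k-2$. Its new link is obtained from $\Lk_C(\sigma)$ by attaching $\Lk_{K'}(\tau)$ along $\Lk_K(\tau)$, for each $\tau\in f^{-1}(\sigma)$. These two links are respectively $m$-connected and $(m-1)$-connected, so they form an $m$-connected pair. Attaching such pairs preserves $m$-connectedness.
\end{proof}

The next lemma adapts \cite[Lemma 3.1]{HW} and \cite[Theorem 2.4]{GRW} to our complexes. The removal of bad simplices is taken from those papers.

\begin{Lemma}\label{approx}
Let $C$ be $n$-CM, and let $N$ be a manifold of dimension $k\le n$. Let $Y$ triangulate $\partial N$, and let $h\colon N\to|C|$ be a continuous extension of a map $g\colon Y\to C$. Then $h$ is homotopic, relative to $\partial N$, to a map of complexes $A\to C$, where $A$ is a proper triangulation of $N$ extending $Y$. If $Y$ is a simplicial complex, $A$ can be taken to be one.
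\end{Lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being clear. A \emph{weak map} will mean one which is allowed to collapse simplices, as a simplicial map may.

\emph{Step 1: a weak map.} Choose a vertex $p(\tau)$ of each simplex $\tau$ of $C$. This defines a weak map $p\colon\sd C\to C$. It moves each point within its carrier, so it is linearly homotopic to the identity.

Write $N=(|Y|\times I)\cup N'$, and arrange that $h$ is constant along the collar. Triangulate the collar by coning each prism $\sigma\times I$ from the barycentre of $\sigma\times\{1\}$, in order of increasing dimension. This gives $Y$ at the outer end, where it is full, and $\sd Y$ at the inner end.

By relative simplicial approximation \cite{Zeeman}, we may assume that $h|_{N'}$ is a simplicial map to $\sd C$, for a triangulation extending $\sd Y$. Compose it with $p$. On the prism over $\sigma$, use the weak map into $g(\sigma)$ which is given on vertices by $g$ and by $p\circ\sd g$. We obtain a proper triangulation $A$ and a weak map $f\colon A\to C$ in the required homotopy class.

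\emph{Step 2: removing collapses.} Call a simplex \emph{bad} if each of its vertices has the same image as another of its vertices. If there are no bad simplices, no edge is collapsed, and $f$ is a map.

Otherwise, let $\sigma$ be a bad simplex of the largest dimension, $m\ge1$. It is not in $Y$, so its link $L$ is a $(k-m-1)$-sphere. If $\tau$ contains $\sigma$, the vertices of $\tau$ outside $\sigma$ have distinct images, all outside $f(\sigma)$, since otherwise there would be a larger bad simplex. So $f$ induces a map $L\to\Lk_C(f(\sigma))$.

As $\dim f(\sigma)\le m-1$, the target is $(k-m-1)$-connected and $(k-m)$-CM. By induction, the map extends over a proper triangulation, $D$, of a $(k-m)$-ball bounded by $L$. Replace the ball $\sigma*L$ by the ball $\partial\sigma*D$, which has the same boundary, and define $f$ on it by taking joins.

The old and new restrictions of $f$ to the ball both factor through the contractible join $f(\sigma)*\Lk_C(f(\sigma))$, so the homotopy class is unchanged. Each new simplex has a vertex interior to $D$, whose image differs from those of its other vertices. Hence no new simplex is bad, and $Y$ is still full. If $A$ was simplicial, we take $D$ simplicial, and the new triangulation is then simplicial too. The number of bad simplices has decreased, so the process ends.
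\end{proof}

\subsection{The universal coloured complex}

\begin{Definition}
A \emph{colouring system} assigns a set $\Col(K)$ to each complex $K$ of dimension at most $d$, contravariantly in maps. We require that a simplex has finitely many colourings, and that a colouring of $K$ is the same thing as a compatible family of colourings of its closed simplices.
\end{Definition}

We fix a colouring system for the rest of this section.

\begin{Lemma}\label{univ}
There is a $d$-CM complex $U$, with a colouring $x_U$, having the following property. Let $K\subseteq K'$ be admissible, let $x\in\Col(K')$, and let $g\colon K\to U$ satisfy $g^*x_U=x|_K$. Then $g$ extends to a map $\tilde g\colon K'\to U$ with $\tilde g^*x_U=x$.
\end{Lemma}

\begin{proof}
This is the small object argument. Put $U_0=\emptyset$. To form $U_{m+1}$ from $U_m$, attach a copy of $K'$, coloured by $x$, for each isomorphism class of problems $(K\subseteq K',x,g\colon K\to U_m)$ of the above kind. Let $U$ be the union of the $U_m$. It is $d$-CM by Lemma \ref{glue} and compactness. Any map from a finite complex to $U$ factors through some $U_m$.
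\end{proof}

A map $g$ with $g^*x_U=x$ is called a \emph{lift} of $x$.

\begin{Definition}
The space $\B$ is obtained from $|U|$ by attaching cells of dimension at least $d+1$, so as to kill all homotopy groups in degrees $\ge d$.
\end{Definition}

Since $\pi_d(\B)=0$, two maps from a $d$-manifold to $\B$ are homotopic if they agree off an open $d$-cell, and the homotopy can be taken constant off that cell.

\begin{Lemma}\label{unique}
Let $A$ be a proper triangulation of a $d$-manifold. If two lifts, $g$ and $g'$, of a colouring of $A$ agree on $\partial A$, then they are homotopic in $\B$, relative to $\partial A$.
\end{Lemma}

\begin{proof}
Let $v_1,\dots,v_m$ be the interior vertices. For $0\le i\le2m$, define a function $\varepsilon_i$ on vertices as follows. It vanishes on $\partial A$, and $\varepsilon_i(v_j)$ is the number of elements of $\{j,m+j\}$ that are at most $i$.

Let $A_i$ be the copy of $A$ whose simplices are the pairs $(\sigma,\varepsilon_i|_\sigma)$, and let $K'=A_0\cup\dots\cup A_{2m}$. In passing from $i-1$ to $i$, a single vertex $v$ takes a new value. So $A_i$ is added to the earlier copies by attaching a cone on the sphere $\Lk_A(v)$. By Lemma \ref{glue}, $K'$ is $d$-CM.

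As $A$ is proper, $K=A_0\cup A_{2m}$ is the double of $A$, and so is a closed manifold. On interior vertices, $\varepsilon_i$ takes its values in $\{0,1\}$ or in $\{1,2\}$. A simplex on which the value $1$ does not occur therefore lies in $K$, which means that $K$ is full in $K'$.

Colour $K'$ by pulling back along the projection to $A$. By Lemma \ref{univ}, the map $g\cup g'\colon K\to U$ extends to $K'$. Its restrictions to the $A_i$ form a sequence of maps $A\to U$, from $g$ to $g'$. Consecutive ones agree off the open star of an interior vertex, and this star is an open $d$-cell.
\end{proof}

For each connected closed triangulated $(d-1)$-manifold $Y$, and each colouring $\varphi$ of $Y$ that has a lift, we choose one, $\hat\varphi$. For disconnected $Y$ we take unions of these choices. Such colourings are called \emph{liftable}.

\begin{Proposition}\label{classes}
Let $M$ be a $d$-manifold, with boundary triangulated by $Y$.
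\begin{enumerate}
\item Let $x$ colour a proper triangulation of $M$ extending $Y$. Then $\varphi=x|_Y$ is liftable, and the lifts of $x$ extending $\hat\varphi$ determine a single class $[x]\in E_M(\hat\varphi)$. These classes are compatible with gluing along boundary components.
\item If $\varphi$ is liftable, every element of $E_M(\hat\varphi)$ is $[x]$, for a colouring $x$, extending $\varphi$, of some such triangulation.
\end{enumerate}
\end{Proposition}

\begin{proof}
For (1), apply Lemma \ref{univ} with $K=\emptyset$ and with $K=Y$, and then Lemma \ref{unique}. Lifts that agree on a common boundary glue to a lift. For (2), cellular approximation represents the class by a continuous map $M\to|U|$. Apply Lemma \ref{approx}, and pull back $x_U$.
\end{proof}

\section{The weight of a homotopy class}\label{s:weights}

\begin{Definition}
A \emph{model} is a colouring system, together with a positive weight for each coloured simplex, invariant under isomorphisms. We define $z_A(\varphi)$ and $w(\varphi)$ as before. The model is \emph{ball invariant} if $z_D=z_{D'}$ whenever $D$ and $D'$ are triangulated $d$-balls with the same boundary.
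\end{Definition}

No orders or orientations appear in this definition. Throughout this section we fix a ball invariant model, with its space $\B$. Our aim is the following result.

\begin{Theorem}\label{model}
The space $\B$ is homotopy finite, and has a scaling $\lambda$ with the following property. For each closed triangulated $(d-1)$-manifold $Y$, and each component $b$ of $\B^Y$, there is a function $u_b$ on $\Col(Y)$ such that:
\begin{enumerate}
\item $u_b(\varphi)>0$ if $\varphi$ is liftable and $\hat\varphi\in b$, and $u_b(\varphi)=0$ otherwise;
\item $\sum_\varphi w(\varphi)u_b(\varphi)^2=1$, and the $u_b$ are multiplicative under disjoint union;
\item $z_A=\sum_b\langle M\rangle_b\,u_b$, for each proper triangulation $A$, with boundary $Y$, of a manifold $M$.
\end{enumerate}
\end{Theorem}

In particular, the vectors $w^{1/2}u_b$ are orthonormal, and they identify the TQFT of the model with $\FQ_{\B,\lambda}$.

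\subsection{Independence of the triangulation}

For a triangulation $K$ of a closed $d$-manifold $N$, and $c\in\pi_0(\B^N)$, let $W(K,c)$ be the total weight of the colourings with class $c$.

\begin{Lemma}\label{closed}
The number $W(K,c)$ is positive and independent of $K$. We denote it by $W(N,c)$.
\end{Lemma}

\begin{proof}
Say that $K$ and $K'$ differ by a \emph{ball move} if $K=C\cup_fD$ and $K'=C\cup_fD'$, where $D$ and $D'$ are triangulated $d$-balls with the same boundary $S$, and $f\colon S\to C$ is a map.

Fix a colouring $y$ of $C$. Its extensions to $K$ and to $K'$ have the same total weight, by ball invariance. If that weight is non-zero, $y$ also has an extension $x''$ to the triangulation $C\cup_f\operatorname{cone}(S)$. Let $x$ be any extension of $y$ to $K$, or to $K'$, and choose a lift of $x$. By Lemma \ref{univ}, its restriction to $C$ extends to a lift of $x''$. The two lifts agree off an open $d$-cell, so $[x]=[x'']$. Hence $W(K,c)=W(K',c)$.

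Any two triangulations have a common subdivision, so it remains to connect $K$ to a subdivision $K'$ by ball moves. Stellar subdivisions are ball moves, and they lead from $K$ to $\sd K$. Now list the simplices of $K$ as $\sigma_1,\dots,\sigma_m$, in order of increasing dimension. Let $K_i$ agree with $K'$ on $\sigma_1,\dots,\sigma_i$, and subdivide each later simplex as the cone on its subdivided boundary. Then $K_0=\sd K$ and $K_m=K'$. The complexes $K_{i-1}$ and $K_i$ differ by a move on the ball $\sigma_i*\Lk_K(\sigma_i)$.

Positivity now follows from Proposition \ref{classes}(2).
\end{proof}

Let $A$ be a proper triangulation of $M$, with boundary $Y$. For liftable $\varphi$ and $e\in E_M(\hat\varphi)$, let $z_A(\varphi,e)$ be the part of the sum $z_A(\varphi)$ which comes from colourings with class $e$.

\begin{Lemma}\label{relative}
For fixed $Y$, the number $z_A(\varphi,e)$ is positive and independent of $A$. We denote it by $z_M(\varphi,e)$.
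\end{Lemma}

\begin{proof}
Call a homotopy class on the double, $DM$, \emph{folded} if it contains a map factoring through the fold $DM\to M$. For $e,e'\in E_M(\hat\varphi)$, the class $e\cup e'$ is folded exactly when $e=e'$. Indeed, a homotopy from $e\cup e'$ to a folded map restricts to a path in $\B^Y$. Transport along this path is a bijection between sets of extension classes, and it sends $e$ and $e'$ to the same class.

For any two triangulations $A$ and $A'$, we therefore have
\[
\sum_{\varphi,e}w(\varphi)\,z_A(\varphi,e)\,z_{A'}(\varphi,e)=\sum_{c\text{ folded}}W(DM,c).
\]
The right-hand side does not depend on $A$ or $A'$. It follows that
\[
\sum_{\varphi,e}w(\varphi)\big(z_A(\varphi,e)-z_{A'}(\varphi,e)\big)^2=0.
\]
Positivity again follows from Proposition \ref{classes}(2).
\end{proof}

\begin{Lemma}\label{finite}
For each $Y$, every component of $\B^Y$ contains some $\hat\varphi$. The space $\B$ is homotopy finite.
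\end{Lemma}

\begin{proof}
Triangulate $Y\times S^1$ as the union of two proper cylinders, with ends $Y$. By Lemma \ref{closed}, every homotopy class is the class of a colouring of this one triangulation. Applying this to classes pulled back from $Y$ proves the first assertion. It also shows that $\pi_0(\B)$ is finite.

The elements of $\pi_1(\B^Y,\hat\varphi)$ are the extension classes over $Y\times I$ of $\hat\varphi\sqcup\hat\varphi$. By Lemma \ref{relative}, all of them occur on one triangulation, so there are finitely many. Now let $1\le k\le d-1$, and take $Y=S^{k-1}\times S^{d-k}$. Based at a constant map, $\pi_1(\B^Y)$ has $\pi_1(\B^{S^{k-1}})$ as a retract, and the latter group contains $\pi_k(\B)$. So $\pi_k(\B)$ is finite, at every base point.
\end{proof}

\subsection{Cylinders}

Fix $Y$, a component $b$ of $\B^Y$, and a point $\beta\in b$. Put $G=\pi_1(\B^Y,\beta)$.

\begin{Lemma}\label{cyl}
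There is a function $u_b$, satisfying \textup{(1)} and \textup{(2)} of Theorem \ref{model}, such that
\[
z_{Y\times I}(\varphi,\psi,\gamma)=\frac{u_b(\varphi)\,u_b(\psi)}{|G|}
\]
for each homotopy class $\gamma$ of paths in $b$ from $\hat\varphi$ to $\hat\psi$.
\end{Lemma}

\begin{proof}
Let $\Omega$ be the set of pairs $(\varphi,\gamma)$, where $\varphi$ is liftable and $\gamma$ is a homotopy class of paths from $\beta$ to $\hat\varphi$. It is finite and non-empty. Define a matrix, indexed by $\Omega$, by
\[
P\big((\varphi,\gamma),(\psi,\delta)\big)=w(\varphi)^{1/2}\,z_{Y\times I}(\varphi,\psi,\gamma^{-1}\delta)\,w(\psi)^{1/2}.
\]
By Lemma \ref{relative}, its entries are positive. The same lemma shows that $P$ is symmetric, on reflecting a cylinder, and idempotent, on stacking two.

By the Perron--Frobenius theorem, the eigenvalue $1$ of $P$ is simple. Hence $P=pp^{\mathsf T}$, for a unique positive unit vector $p$. The action of $G$ on $\Omega$ preserves $P$, so it fixes $p$. We can thus write $p(\varphi,\gamma)=(w(\varphi)/|G|)^{1/2}u_b(\varphi)$. This gives the formula and the normalisation. Summing over $\gamma$ gives $u_b(\varphi)^2=z_{Y\times I}(\varphi,\varphi)$, whence multiplicativity.
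\end{proof}

\begin{Lemma}\label{zeta}
Let $M$ have boundary $Y$, and let $\alpha$ be a component of $\B^M$ restricting to $b$. There is a number $\zeta(\alpha)>0$ such that $z_M(\varphi,e)=u_b(\varphi)\zeta(\alpha)$ whenever $e\subseteq\alpha$.
\end{Lemma}

\begin{proof}
Attach a cylinder to $M$. Writing $e\gamma^{-1}$ for the transport of $e$ backwards along $\gamma$, Lemmas \ref{relative} and \ref{cyl} give
\[
z_M(\varphi,e)=\frac{u_b(\varphi)}{|G|}\sum_\psi\ \sum_{\gamma\colon\hat\psi\to\hat\varphi}w(\psi)\,u_b(\psi)\,z_M(\psi,e\gamma^{-1}).
\]
Two pairs $(\varphi,e)$ which lie in the same $\alpha$ differ by transport along a path in $b$. Such a transport only reindexes the double sum.
\end{proof}

\subsection{Cutting and pasting}

We compare the weights with Quinn's. For $N$ closed and $c\in\pi_0(\B^N)$, put
\[
\rho(N,c)=W(N,c)/\hc(c).
\]
For any $M$ and $\alpha\in\pi_0(\B^M)$, put $r(M,\alpha)=\rho(DM,D\alpha)^{1/2}$, where $D\alpha$ is the folded class of $\alpha$. These numbers are positive and invariant under PL homeomorphisms, and $r(\emptyset)=1$.

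\begin{Lemma}\label{cut}
In the notation of Lemma \ref{zeta}, we have
\begin{equation}\label{zr}
\zeta(\alpha)=r(M,\alpha)\,\hc(e)\,\hc(b)^{1/2}.
\end{equation}
If $N=M\cup_YM'$ is closed, and $c$ restricts to $\alpha$ and $\alpha'$, then
\begin{equation}\label{skk}
\rho(N,c)=r(M,\alpha)\,r(M',\alpha').
\end{equation}
\end{Lemma}

\begin{proof}
Consider the restriction fibration $c\to b$, and let $n$ be the number of components of its fibre. Each of them is a product $e\times e'$, with $e\subseteq\alpha$ and $e'\subseteq\alpha'$. The number $\hc(e)$ depends only on $\alpha$, since transport is a homotopy equivalence, and similarly for $e'$. By \eqref{fib},
\[
\hc(c)=n\,\hc(b)\,\hc(e)\,\hc(e').
\]
On the other hand, Lemma \ref{zeta} gives
\[
W(N,c)=\sum_\varphi w(\varphi)u_b(\varphi)^2\,n\,\zeta(\alpha)\zeta(\alpha')=n\,\zeta(\alpha)\zeta(\alpha').
\]
Divide the second equation by the first. The case of $DM$ and $D\alpha$ is \eqref{zr}, and the general case is then \eqref{skk}.
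\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
By Lemmas \ref{finite}--\ref{cut}, we need only find a scaling such that $r(M,\alpha)=\lambda(e)$ for $e\subseteq\alpha$.

Let $M_1$ be obtained from $M_0$ by attaching a $k$-handle along $R=S^{k-1}\times D^{d-k}$. Let $H$ be the union of the handle with an inward collar $R\times[0,1]\subseteq M_0$. As $H$ is a ball, a given class $\alpha$ on $M_1$ contains a map which is constant on $H$, with value in $\B_i$, say.

The double $DM_0$ contains $R\times[-1,1]$. Let $C$ be the closure of its complement. We then have
\[
DM_0=C\cup(R\times[-1,1]),\qquad DM_1=C\cup H_k,
\]
where $H_k$ consists of two copies of $H$, glued along $D^k\times S^{d-k-1}$. The two folded maps agree on $C$, and are constant on the other pieces. By \eqref{skk},
\[
\frac{r(M_1,\alpha)}{r(M_0,\alpha|_{M_0})}=\left(\frac{r(H_k,\mathrm{const})}{r(R\times[-1,1],\mathrm{const})}\right)^{1/2}.
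\]
This number depends only on $k$ and $i$. Call it $t_{k,i}$.

Attaching a cancelling pair of handles to a ball, with a constant map, shows that $t_{k,i}t_{k+1,i}=1$ for $0\le k<d$. Hence $t_{k,i}=\lambda_i^{(-1)^k}$, where $\lambda_i=t_{0,i}$. A handle decomposition of $M$ now gives $r(M,\alpha)=\lambda(e)$.

Finally, $r=\rho$ on closed manifolds. So \eqref{skk}, for a sphere made of two balls, reads $\lambda_i^{\chi(S^d)}=\lambda_i^2$. Thus $\lambda_i=1$ if $d$ is odd.
\end{proof}

\section{From state sums to models: the proof of the main theorem}\label{s:proof}

We order the vertices of $\sd K$ by the dimensions of the corresponding simplices of $K$. Every total order refining this one gives the same semisimplicial set, and maps of complexes induce semisimplicial maps.

Given a non-negative state sum, a map $\sd K\to X$ assigns to each simplex $\sigma$ of $K$ a weight. It is the product of the weights of those simplices of $\sd K$ which are interior to $\sigma$.

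\subsection{Weights that ignore the orientation}

Assume (II). Let $\Col(K)$ be the set of maps $\sd K\to X$ under which all weights are positive. This is a model, whose sum on a closed triangulation $K$ is $Z(\sd K)$.

If $D$ and $D'$ are balls with the same boundary, their union is a sphere. Therefore
\[
\sum_\varphi w(\varphi)\big(z_D(\varphi)-z_{D'}(\varphi)\big)^2=Z(S^d)-2Z(S^d)+Z(S^d)=0.
\]
So the model is ball invariant, and Theorem \ref{model}, with $Y=\emptyset$, gives the formula of Theorem \ref{main}.

\begin{Remark}
Ball invariance used only that $Z$ is constant on triangulations of $S^d$. Under that assumption alone, the formula holds for the barycentric subdivision of every closed connected triangulated $d$-manifold, orientable or not.
\end{Remark}

\subsection{Reversing a simplex}

For the rest of this section, assume (I). Let $\Col_0(K)$ be the set of maps from the barycentric subdivision of the $(d-1)$-skeleton of $K$ to $X$, with all weights positive. For $x\in\Col_0(K)$ and an oriented $d$-simplex $\Delta$ of $K$, put
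\[
t(\Delta,x)=z_{\sd\Delta}(x|_{\partial\Delta})\ge0.
\]
For an oriented triangulation $A$, we abbreviate $z_{\sd A}$ to $z_A$. This is a sum over $\Col_0(A)$, with the weights $t$ on the $d$-simplices.

We call $x\in\Col_0(A)$ \emph{positive} if all the $t(\Delta,x)$ are positive. We call $\Delta$ \emph{two-sided}, for $x$, if both $t(\Delta,x)$ and $t(\bar\Delta,x)$ are positive. Here the bar reverses the orientation.

We need the following part of the structure theory of non-negative idempotent matrices; compare \cite{Flor}.

\begin{Lemma}\label{matrix}
Let $P$ be a finite non-negative idempotent matrix, and write $a\to b$ if $P(a,b)>0$.
\begin{enumerate}
\item If $a'\to a\to b\to b'$, then $b\to a$.
\item If $a\to b\to a$ and $b\to c\to b$, then
\[
\frac{P(a,c)}{P(c,a)}=\frac{P(a,b)}{P(b,a)}\cdot\frac{P(b,c)}{P(c,b)}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
The relation $\to$ is transitive. The indices $s$ with $s\to s$ therefore fall into classes of mutually related indices. The diagonal block $P_S$ of a class $S$ is positive and idempotent, so it has rank one. This proves (2).

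There is no arrow between distinct classes $S$ and $S'$. Indeed, the corresponding block $P_{SS'}$ satisfies $P_{SS'}\ge P_SP_{SS'}+P_{SS'}P_{S'}$, entry by entry. So $Q=P_SP_{SS'}P_{S'}$ satisfies $Q\ge2Q$, and hence $Q$ and $P_{SS'}$ vanish.

As $P=P^m$ for all $m$, any arrow factors into arbitrarily many arrows, and so passes through a class. In (1), we thus find $s$ and $s'$, each lying in a class, with $s\to a$ and $b\to s'$. Since $s\to s'$, the two classes coincide. Hence $b\to s'\to s\to a$.
\end{proof}

Fix an oriented triangulated $(d-2)$-sphere with a colouring. A \emph{page} is a triangulated $(d-1)$-ball bounded by this sphere, with an extension of the colouring. Let $w^\circ(a)$ be the product of the interior weights of a page $a$. For pages $a$ and $b$, let $L(a,b)$ be the value of $z$ on an oriented $d$-ball with boundary $\bar a\cup b$. By (I),
\[
\sum_cL(a,c)\,w^\circ(c)\,L(c,b)=L(a,b),
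\]
where $c$ runs through the pages with any one underlying triangulation. If we allow $m$ underlying triangulations, then $P(a,b)=L(a,b)w^\circ(b)/m$ is a non-negative idempotent matrix. The factors $w^\circ$ and $m$ cancel in Lemma \ref{matrix}(2), so both parts of that lemma hold for $L$.

\begin{Lemma}\label{two}
Let $x$ be a positive colouring of an oriented triangulation $A$. Every $d$-simplex $\Delta$ which is disjoint from $\partial A$ is two-sided.
\end{Lemma}

\begin{proof}
Divide $\partial\Delta$ into two pages, $a$ and $b$, so that $L(a,b)=t(\Delta,x)>0$. Let $N$ be the manifold obtained from $A$ by deleting the interior of $\Delta$. The sum $z_N$ is positive on the boundary colouring given by $x$.

Attach to $N$, along the underlying ball of $a$, a $d$-ball whose boundary consists of two copies of that ball. This does not change $N$ relative to its boundary. By (I), the same boundary colouring extends to a positive colouring of the new triangulation. Hence $L(a',a)>0$ for some page $a'$. Similarly, $L(b,b')>0$ for some $b'$. By Lemma \ref{matrix}(1), $t(\bar\Delta,x)=L(b,a)>0$.
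\end{proof}

\subsection{The asymmetry is a coboundary}

Let $\Col(K)\subseteq\Col_0(K)$ consist of the colourings for which every $d$-simplex is two-sided. This is a colouring system. We make it into a model by giving each $d$-simplex the weight $\big(t(\Delta,x)t(\bar\Delta,x)\big)^{1/2}$, and we denote its sums by $z^{\rm sym}$. Put
\[
\kappa(\Delta,x)=\tfrac12\log\frac{t(\Delta,x)}{t(\bar\Delta,x)},\qquad \kappa(A,x)=\sum_{\Delta\in A}\kappa(\Delta,x).
\]
The weight of $x\in\Col(A)$ in $z_A$ is $e^{\kappa(A,x)}$ times its weight in $z_A^{\rm sym}$. Using $x_U$, we regard $\kappa$ as a real $d$-cocycle on the $d$-dimensional complex $U$.

\begin{Lemma}\label{sphere}
The cocycle $\kappa$ vanishes on every continuous map $S^d\to|U|$. In particular, $\kappa(K,x)=0$ for every triangulated $d$-sphere $K$ and every $x\in\Col(K)$.
\end{Lemma}

\begin{proof}
By Lemma \ref{approx}, the first assertion follows from the second for simplicial complexes $K$. By Lemma \ref{univ}, it then implies the second in general. So let $K$ be simplicial.

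For a ball $D$ and $x\in\Col(D)$, with boundary colouring $\varphi$, consider $\frac12\log\big(z_D(\varphi)/z_{\bar D}(\varphi)\big)$. By (I), this depends only on the oriented coloured boundary. By Lemma \ref{matrix}(2), it is additive when two $d$-balls are glued along a $(d-1)$-ball. It therefore equals $\kappa(D,x)$ whenever $D$ is a union of some, but not all, of the facets of $\partial\Delta^{d+1}$, as we can add these facets one at a time. In particular, $\kappa(\partial\Delta^{d+1},x)=0$.

A bistellar move replaces such a union of facets by the complementary union. By (I), we can recolour the new ball positively, keeping $x$ elsewhere. The new colouring is two-sided by Lemma \ref{two}, and the value of $\kappa$ has not changed. By Pachner's theorem \cite{Pachner}, any simplicial PL $d$-sphere is connected to $\partial\Delta^{d+1}$ by bistellar moves.
\end{proof}

\begin{Lemma}\label{sym}
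The model $z^{\rm sym}$ is ball invariant, and $\kappa=\delta\eta$ for some real $(d-1)$-cochain $\eta$ on $U$.
\end{Lemma}

\begin{proof}
Let $\varphi$ colour an oriented $(d-1)$-sphere. If $\varphi$ has no two-sided extension over any ball, then $z^{\rm sym}_D(\varphi)=0$ for all $D$. Otherwise, fix such an extension, $x_0$, over a ball $D_0$.

Let $x$ be a positive extension of $\varphi$ over a ball $D$. Then $x\cup x_0$ is a positive colouring of the sphere $D\cup\bar D_0$. By Lemma \ref{two}, $x$ is two-sided, and by Lemma \ref{sphere}, $\kappa(D,x)=\kappa(D_0,x_0)$. Hence
\[
z^{\rm sym}_D(\varphi)=e^{-\kappa(D_0,x_0)}z_D(\varphi),
\]
and this is independent of $D$.

Theorem \ref{model} now applies. So $\B$ is homotopy finite, and therefore $H_d(\B;\R)=0$. As $\B$ is obtained from $|U|$ by attaching cells of dimension greater than $d$, the space $H_d(U;\R)$ is spanned by spherical classes. By Lemma \ref{sphere}, $\kappa$ vanishes on it, and so is a coboundary.
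\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
On a closed oriented manifold, every positive colouring is two-sided and lifts to $U$. Lemma \ref{sym} shows that $\kappa$ vanishes on it. The state sum thus agrees with $z^{\rm sym}$, and Theorem \ref{model} gives the formula for $Z(M)$.

To compare the TQFTs, it suffices to use boundaries of the form $\sd Y$. Let $\Pi$ be the coordinate projection onto the liftable colourings. We make two observations.

First, let $A$ be a proper triangulation of $M$, and let $\varphi$ be a liftable colouring of its boundary. Then
\begin{equation}\label{gauge}
z_A(\varphi)=\exp\big\langle\eta,\hat\varphi_*[\partial M]\big\rangle\;z_A^{\rm sym}(\varphi).
\end{equation}
Indeed, $\varphi$ has a two-sided extension over an external collar, by Proposition \ref{classes}(2). Lemma \ref{two} then shows that every positive extension of $\varphi$ over $A$ is two-sided, and Lemma \ref{sym} evaluates $\kappa$ on it.

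Second, $T_M\Pi T_{M'}=T_MT_{M'}$ for composable cobordisms. To see this, triangulate $M'$ so that it begins with two proper cylinders. In a positive colouring of $M\cup M'$, the first cylinder is two-sided, by Lemma \ref{two}. The colouring of the common boundary is therefore liftable.

By the second observation, the matrices $\Pi T_M\Pi$ define a TQFT. Moreover, $\Pi$ is a monoidal natural isomorphism to it from the TQFT of the state sum, with inverse given by $T_{Y\times I}$. By \eqref{gauge}, a diagonal change of basis, which is multiplicative under disjoint union, turns $\Pi T_M\Pi$ into the matrix of $z^{\rm sym}$. Theorem \ref{model} identifies the resulting TQFT with $\FQ_{\B,\lambda}$.

The converse statement is Proposition \ref{exist}.
\end{proof}

\section{Consequences, and explicit calculations in low dimensions}\label{s:calc}

Throughout this section, $Z$ is the invariant of closed connected oriented $d$-manifolds given by a non-negative state sum satisfying (I) or (II).

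\subsection{Obstructions to removing signs}

The following is immediate from Theorem \ref{main}.

\begin{Corollary}
The number $Z(M)$ depends only on the homotopy type of $M$, and not on its orientation. Either $Z$ is identically zero, or it is positive on every $M$.
\end{Corollary}

So no such state sum detects an exotic PL structure, or separates homotopy equivalent lens spaces. Nor can it compute the twisted Dijkgraaf--Witten invariant
\[
\tfrac12\sum_{a\in H^1(M;\mathbb Z/2)}(-1)^{\langle a^3,[M]\rangle}
\]
of the double semion phase, which vanishes on $\mathbb{RP}^3$ but not on $S^3$.

\subsection{Theories with a single vacuum}

\begin{Corollary}
Suppose that $Z(S^1\times S^{d-1})=1$. Then $Z(M)=\lambda^{\chi(M)}\hc(\B^M)$, where $\B$ is a connected homotopy finite $(d-2)$-type. In particular:
\begin{enumerate}
\item if $d=3$, then $Z(M)=|\Hom(\pi_1M,G)|/|G|$ for a finite group $G$;
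\item if $d=4$, then $Z(M)$ is $\lambda^{\chi(M)}$ times Yetter's invariant for a finite crossed module.
\end{enumerate}
\end{Corollary}

\begin{proof}
For a connected homotopy finite space $T$, we have $\hc(\Omega T)=1/\hc(T)$. By \eqref{fib}, the free loop space of $T$ therefore has homotopy content $1$. So $Z(S^1\times S^{d-1})$ is the number of homotopy classes of maps $S^{d-1}\to\B$. This number is $1$ exactly when $\B$ is connected and $\pi_{d-1}(\B)=0$.

For $d=3$, the space $\B$ is then the classifying space of a finite group. For $d=4$, it is the classifying space of a crossed module, which can be taken to be finite \cite{Ellis}. For such a space, $\hc(\B^M)$ is Yetter's invariant, by \cite{FMP07}.
\end{proof}

\subsection{The complete list in dimension three}

For a finite group $G$ and a class $\omega\in H^3(G;U(1))$, write
\[
Z_{G,\omega}(M)=\frac1{|G|}\sum_{f\colon\pi_1M\to G}\langle f^*\omega,[M]\rangle.
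\]

\begin{Corollary}
For $d=3$, the invariants $Z$ are exactly the finite sums of invariants
\[
\sum_{[\theta]\in\hat J/G}Z_{G_\theta,\,\theta_*\mathbf k}.
\]
Here $G$ is a finite group, $J$ is a finite $G$-module, and $\mathbf k\in H^3(G;J)$. The sum is over the orbits of characters $\theta\colon J\to U(1)$, and $G_\theta$ is the stabiliser of $\theta$.
\end{Corollary}

\begin{proof}
By Theorem \ref{main}, we need only compute $\hc(\B^M)$ for the connected $2$-type $\B$ with $\pi_1=G$, $\pi_2=J$ and Postnikov invariant $\mathbf k$. Apply \eqref{fib} to the map $\B^M\to(BG)^M$. This gives $\hc(\B^M)=|G|^{-1}\sum_f\hc(F_f)$, where $F_f$ is the space of lifts of $f\colon\pi_1M\to G$.

Put $h^j=|H^j(M;f^*J)|$. The space $F_f$ is empty unless $f^*\mathbf k=0$. If $f^*\mathbf k=0$, then $\hc(F_f)=h^2h^0/h^1$, which equals $h^3$ because $\chi(M)=0$. By Poincar\'e duality, the characters of $H^3(M;f^*J)$ are the characters of $J$ fixed by the image of $f$. In both cases, orthogonality of characters gives
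\[
\hc(F_f)=\sum_{\theta\colon f(\pi_1M)\subseteq G_\theta}\langle f^*\theta_*\mathbf k,[M]\rangle.
\]
Now interchange the sums, and collect the characters into orbits.
\end{proof}

\begin{Example}
Let $\omega\in H^3(G;U(1))$ have order $m$. It lifts to a class $\mathbf k$ with coefficients in the trivial module $J=\mathbb Z/m$. Hence $\sum_{j=0}^{m-1}Z_{G,\omega^j}$ is given by a non-negative state sum. Every twisted Dijkgraaf--Witten invariant in dimension three is thus a summand of an invariant that needs no signs. The double semion example shows that the summand itself may still need them.
\end{Example}

\end{document}
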